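\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Remarks on compactified axion-like models beyond the linear approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the classical interaction energy of static charges for a
massive photon coupled to an axion, with two directions compactified on
a torus that carries magnetic flux. All Kaluza-Klein modes and the full
nonlinear coupling are kept. For charges below an explicit value the
reduction to a Schwinger-type model is exact. For large charges $q$ it
fails: the potential grows linearly over a range proportional to
$\sqrt q$ and then saturates, with an explicit profile that does not
depend on the magnetic field. For a massless photon we obtain the exact
string tension for an arbitrary axion potential.
\end{abstract}
\maketitle

\section{Introduction}

A light pseudoscalar coupled to two photons changes the force between
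charges placed in a magnetic field. The models in which this effect has
been studied are contained in
\begin{equation}
{\cal L}=-\frac14F_{\mu\nu}^2+\frac{m^2}{2}A_\mu^2
+\frac12(\partial_\mu\phi)^2-U(\phi)+g\,\phi\,{\bf E}\cdot{\bf B}-\rho A_0 .
\label{lag}
\end{equation}
The usual axion model has $m=0$ and $U=\mu^2\phi^2/2$. Antoniadis,
Boyarsky and Ruchayskiy \cite{ABR} proposed to replace the axion by a
light vector boson with a Chern-Simons-like coupling to a massive
photon. The longitudinal mode of that boson is described by (\ref{lag})
with $m>0$ and $U=0$.

Gaete and Schmidt \cite{GS} studied this last theory in a constant
magnetic field $\bar B$, following \cite{GG}. They reported screening,
with the mass $M^2=m^2+g^2\bar B^2$. After compactifying two directions
they mapped the theory to the massive Schwinger model
\cite{CJS,Gross} and obtained a confining potential, whose coefficient is
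a divergent sum over Kaluza-Klein modes. The linear field of a plane of
charge had been considered in the appendix of \cite{ABR}. The linear
field of a point charge for $m=0$ was later shown to be anisotropic
\cite{VSM}. All of these calculations use the action quadratic in the
fluctuations.

That approximation cannot hold for every charge, because a strong
electric field is unstable in axion electrodynamics
\cite{Donos,Bergman}. Ooguri and Oshikawa \cite{OO} minimized the energy
among homogeneous configurations and found that the field is pinned at a
critical value, the excess being converted into magnetic field (see also
\cite{Imaeda}). Yamamoto and Yokokura \cite{YY} showed that the unstable
modes transfer electric flux to linked configurations of $\nabla\phi$
and ${\bf B}$, and left the final nonlinear configuration as an open
question.

Here we compute the interaction energy of the compactified theory by
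minimizing over \emph{all} field configurations, with no linearization
and no truncation of modes. We obtain three results.
\begin{enumerate}
\item Below an explicit charge, the Schwinger-type solution is the exact
ground state at any radii and any separation, Eq.~(\ref{small}). For the
model of \cite{GS} it has no confining term, which corrects that
reference.
\item For $m>0$ and large charge, the potential is given by
Eq.~(\ref{large}). It is linear over a range that grows as $\sqrt q$,
and the mass induced by the magnetic field drops out of it.
\item For $m=0$ the string tension is given exactly by Eq.~(\ref{tau}).
We evaluate it for every charge when $U$ is quadratic. For a cosine
potential it equals the classical tension of the massive Schwinger model
at every charge, once the torus is smaller than an explicit size.
\end{enumerate}

\section{Interaction energy}

Space is $\mathbb R\times T^2$, with noncompact coordinate $z$, radii
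$R_1\ge R_2$ and area $S=4\pi^2R_1R_2$. We write $\langle f\rangle$ for
the average over the torus at fixed $z$, $\tilde f=f-\langle f\rangle$,
and $f'=\partial_zf$. The magnetic field is
${\bf B}=\bar B\hat{\bf z}+\nabla\times{\bf A}$ with ${\bf A}$ periodic.
As in \cite{GS}, the mass term involves only this fluctuation. We take
$g,q>0$ and set
\[
b=g\bar B,\qquad n=q/S,\qquad k=1/R_1,\qquad \beta=(\nabla\times{\bf A})_z .
\]
Note that $\langle\beta\rangle=0$. The sources are
$\rho=n[\eta({\bf x})-\eta({\bf x}-L\hat{\bf z})]$, where $\eta\ge0$ has
compact support and $\int dz\langle\eta\rangle=1$.

The axion term is linear in $\dot{\bf A}$ and does not contribute to the
energy. It enters through the Gauss law,
\begin{equation}
\nabla\cdot{\bf E}+m^2A_0+g\,{\bf B}\cdot\nabla\phi=\rho .
\label{gauss}
\end{equation}
The term $\dot\phi^2/2$ is nonnegative and unconstrained, so we drop it.
The energy per unit area above the background is then
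\begin{equation}
{\cal E}=\int dz\,\Big\langle \frac12{\bf E}^2+\frac{m^2}{2}A_0^2
+\frac12(\nabla\times{\bf A})^2+\frac{m^2}{2}{\bf A}^2
+\frac12(\nabla\phi)^2+U(\phi)\Big\rangle .
\label{energy}
\end{equation}
We define $V(L)=S\inf{\cal E}$, self-energies included. The infimum is
over all finite-energy configurations that satisfy (\ref{gauss}) as
distributions, with $\phi$ and ${\bf A}$ locally in the Sobolev space
$H^1$.

Since ${\bf B}\cdot\nabla\phi=\nabla\cdot(\phi{\bf B})$, the average of
(\ref{gauss}) is
\begin{equation}
P'+m^2\langle A_0\rangle=\langle\rho\rangle,\qquad
P\equiv\langle E_z\rangle+b\langle\phi\rangle+\gamma,\qquad
\gamma\equiv g\langle\phi\beta\rangle .
\label{flux}
\end{equation}
The quantity $\gamma$ is the flux carried by the nonzero modes, and it is
absent from the linearized theory. For $m=0$ the flux outside the
charges is a conserved label, and we choose it to be zero.

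Until Sec.~\ref{sec:massless} we take $U=\mu^2\phi^2/2$ with $\mu\ge0$.
Define
\begin{equation}
E_c=\frac1g\min_{{\bf p}\ne0}\frac{\sqrt{(p^2+m^2)(p^2+\mu^2)}}{p},
\label{Ec}
\end{equation}
where ${\bf p}$ runs over the Kaluza-Klein momenta and $p=|{\bf p}|$. If
$m\mu=0$, then $gE_c=\sqrt{k^2+m^2+\mu^2}$.

Let $H$ be any real function with Lipschitz constant at most $1$, and
expand $H(\phi)$ and $\beta$ in Fourier modes on the torus. By
(\ref{Ec}) and the inequality $2xy\le x^2+y^2$,
\[
gE_c\,|H_{\bf p}||\beta_{\bf p}|\le
\frac12(p^2+\mu^2)|H_{\bf p}|^2+\frac12\Big(1+\frac{m^2}{p^2}\Big)|\beta_{\bf p}|^2 .
\]
We have $|\beta_{\bf p}|\le p|{\bf A}_{\perp{\bf p}}|$ and
$|\nabla_\perp H(\phi)|\le|\nabla_\perp\phi|$. The variance of $H(\phi)$
is at most
$\langle[H(\phi)-H(\langle\phi\rangle)]^2\rangle\le\langle\tilde\phi^2\rangle$.
Summing over ${\bf p}\ne0$ gives, at each $z$,
\begin{equation}
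gE_c\,\big|\langle H(\phi)\beta\rangle\big|\le\omega\equiv
\frac12\big\langle(\nabla_\perp\phi)^2+\mu^2\tilde\phi^2+\beta^2+m^2{\bf A}_\perp^2\big\rangle .
\label{key}
\end{equation}
In particular $\omega\ge E_c|\gamma|$. The whole Kaluza-Klein tower can
carry flux only at a cost of at least $E_c$ per unit flux and unit
length.

\subsection{Small charge case}

Let $\eta$ depend on $z$ only, as is appropriate for a charge of the
$(1+1)$-dimensional theory. Thin sheets, $\eta=\delta(z)$, are allowed.
Consider ${\bf A}=0$, $A_0=u(z)$, $\phi=\chi(z)$ and
${\bf E}=e(z)\hat{\bf z}$, with
\begin{equation}
e=-u',\qquad e'+m^2u+b\chi'=\rho,\qquad -\chi''+\mu^2\chi=be .
\label{oneD}
\end{equation}
These are the static equations of the bosonized Schwinger model with
quadratic potential, supplemented by a photon mass. Their solution is
$u=G*\rho$, where
\begin{equation}
\hat G(p_z)=\frac{p_z^2+\mu^2}{(p_z^2+m^2)(p_z^2+\mu^2)+b^2p_z^2}
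=\sum_\pm\frac{c_\pm}{p_z^2+M_\pm^2}.
\label{green}
\end{equation}
Here $M_+^2\ge M_-^2\ge0$ are the roots of
$x^2-(m^2+\mu^2+b^2)x+m^2\mu^2$, and
\[
c_+=\frac{M_+^2-\mu^2}{M_+^2-M_-^2},\qquad c_-=1-c_+ .
\]
If the roots coincide we take $c_+=1$. The polynomial equals
$-b^2\mu^2\le0$ at $x=\mu^2$, so $\mu^2$ lies between its roots and
$c_\pm\ge0$. It follows that $|G'|\le1/2$, and hence
\begin{equation}
|e(z)|\le n .
\label{ebound}
\end{equation}
Integrating by parts with (\ref{oneD}), the energy of this configuration
is ${\cal E}_0=\frac12\int\rho u\,dz$.

We now compare it with an arbitrary configuration. Equations
(\ref{energy}) and (\ref{key}) give
\[
{\cal E}\ge\int dz\Big[\frac12\langle E_z\rangle^2+\frac{m^2}{2}\langle A_0\rangle^2
+\frac12\langle\phi\rangle'^{\,2}+\frac{\mu^2}{2}\langle\phi\rangle^2+E_c|\gamma|\Big].
\]
Let $\delta E$, $\delta A_0$, $\delta\phi$ and $\delta P$ be the
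differences between the averaged fields and those of (\ref{oneD}). By
(\ref{flux}), $\delta P=\delta E+b\,\delta\phi+\gamma$ and
$\delta P'=-m^2\delta A_0$. Bounding each square below by its tangent,
we find
\begin{align}
{\cal E}-{\cal E}_0&\ge\int dz\,\big[e\,\delta E+m^2u\,\delta A_0
+\chi'\delta\phi'+\mu^2\chi\,\delta\phi+E_c|\gamma|\big]\nonumber\\
&=\int dz\,\big[(\chi'\delta\phi-u\,\delta P)'+E_c|\gamma|-e\gamma\big].
\label{compare}
\end{align}
The total derivative does not contribute. Indeed, $\delta\phi$ and
$\delta P$ have square integrable derivatives, so they grow at most as
$|z|^{1/2}$. The function $\chi'$ decays exponentially, and so does $u$
when $m>0$. When $m=0$ we have $\delta P=0$.

By (\ref{ebound}), the rest of (\ref{compare}) is nonnegative if
$n\le E_c$. Thus for $q\le SE_c$ the solution (\ref{oneD}) is a global
minimum of the nonlinear four-dimensional energy. For thin sheets
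${\cal E}_0=n^2[G(0)-G(L)]$, and we obtain, for every $L$,
\begin{equation}
V(L)=\frac{q^2}{2S}\sum_\pm c_\pm\,\frac{1-e^{-M_\pm L}}{M_\pm},
\qquad q\le SE_c .
\label{small}
\end{equation}
A term with vanishing mass is to be read as $c_\pm L$.

The model of \cite{GS} has $\mu=0$, so that $c_-=0$ and
\begin{equation}
V(L)=\frac{q^2}{2SM}\big(1-e^{-ML}\big),\qquad M^2=m^2+b^2 .
\label{gs}
\end{equation}
There is no confining term. Nor can one appear for larger or more
localized charges. For $m>0$ and any bounded $\eta$, the configuration
${\bf E}={\bf A}=0$, $\phi=0$, $A_0=\rho/m^2$ satisfies (\ref{gauss}) and
bounds $V$ uniformly in $L$.

The linear term of \cite{GS} can be traced to Eq.~(29) of that paper,
where the Kaluza-Klein momentum enters the induced mass term but not the
Maxwell operator. When it is kept in both, the static propagator of the
mode ${\bf p}$ tends to $1/(p^2+m^2)$ as $p_z\to0$, and has no pole
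there.

\subsection{Large charge case}

Let $m>0$, and let each charge fill a slab of thickness $w$, so that
$\eta=1/w$ for $|z|<w/2$. We take $L\ge w$ and $n\to\infty$. Below, $C$
denotes constants that may depend on $m,\mu,g,b,w,R_1,R_2$, but not on
$n$ or $L$. Define
\begin{equation}
\ell=\frac2m\sqrt{\frac{n}{E_c}},\qquad d=\min(L,\ell),\qquad
I=nE_c\Big(d-\frac{d^3}{3\ell^2}\Big).
\label{ell}
\end{equation}
We may assume $\ell\ge w$. Both bounds use a potential of maximal slope,
in the manner of Kantorovich duality:
\[
u=u_1+u_2,\qquad u_1(z)=E_c\max\Big(\frac d2-|z|,0\Big),\qquad u_2(z)=-u_1(z-L).
\]
The supports of $u_1$ and $u_2$ do not overlap. Direct integration gives
\begin{equation}
\int u_1\,dz=\frac{nd^2}{m^2\ell^2},\qquad
\frac{m^2}{2}\int u^2dz=\frac{nE_cd^3}{3\ell^2},\qquad
\int\rho u\,dz=nE_c\Big(d-\frac w2\Big).
\label{tents}
\end{equation}

We begin with the upper bound. Put $A_0=u$ and
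$P(z)=\int_{-\infty}^z(\rho-m^2u)$, which has compact support. Let $P_0$
be the same function for thin sheets. Since $m^2\int u_1\le n$, we have
$P_0\ge0$ on $(0,L)$ and $P_0\le0$ elsewhere. If $L>\ell$, then $P_0$
vanishes in the gap between the supports of $u_1$ and $u_2$. Hence
$E_c|P_0|=-u'P_0$ everywhere, and
\[
E_c\int|P_0|\,dz=\int uP_0'\,dz=nE_cd-m^2\int u^2dz .
\]
The functions $P$ and $P_0$ differ only inside the slabs, and by at most
$n$. Therefore
\begin{equation}
\int dz\Big[E_c|P|+\frac{m^2}{2}u^2\Big]\le I+Cn .
\label{primal}
\end{equation}

We split the flux as $P=e+s|s|$, where
\[
s=\frac{P}{\sqrt{|P|+E_c}},\qquad e=\frac{E_cP}{|P|+E_c}.
\]
Then $|e|\le E_c$ and $|e|+s^2=|P|$, so that $e^2/2+E_cs^2\le E_c|P|$.
Let ${\bf p}$ attain the minimum in (\ref{Ec}), and choose the $x$ axis
along it. With $\alpha_1^2=2E_c/(p^2+\mu^2)$ and
$\alpha_2^2=2E_c/(p^2+m^2)$ we have $g\alpha_1\alpha_2p=2$. Take
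\begin{equation}
\phi=\alpha_1s\cos px,\qquad
{\bf A}=\alpha_2|s|\sin px\;\hat{\bf y},\qquad
{\bf E}=e\,\hat{\bf z}-\frac{b\alpha_1}{p}\,s'\sin px\;\hat{\bf x}.
\label{trial}
\end{equation}
The second harmonics cancel in the induced charge:
\[
g\,{\bf B}\cdot\nabla\phi=2|s|s'(\sin^2px+\cos^2px)+b\alpha_1s'\cos px .
\]
Since $2|s|s'=(s|s|)'$, the left side of (\ref{gauss}) is
$P'+m^2u=\rho$. The Gauss law thus holds exactly, and the energy is
\begin{equation}
{\cal E}=\int dz\Big[\frac12e^2+E_cs^2+\frac{m^2}{2}u^2
+\frac14\Big(\alpha_1^2+\alpha_2^2+\frac{b^2\alpha_1^2}{p^2}\Big)s'^2\Big].
\label{trialE}
\end{equation}
Now $s'^2\le P'^2/(|P|+E_c)$, with $|P|\le Cn$ and $|P'|\le Cn$. Also
$P'$ is piecewise linear, so $P$ has a bounded number of intervals of
monotonicity. Hence
\[
\int s'^2dz\le Cn\int\frac{|P'|\,dz}{|P|+E_c}\le Cn\ln\frac{n}{E_c}.
\]
Together with (\ref{primal}), this gives
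\begin{equation}
V/S\le I+Cn\ln(n/E_c)\le Cn^{3/2}.
\label{upper}
\end{equation}

We turn to the lower bound. By (\ref{upper}) it suffices to consider
configurations with ${\cal E}\le Cn^{3/2}$. Multiplying (\ref{gauss}) by
$u$ would not be enough, because the axion zero mode would then
contribute at leading order when $\mu=0$. We use instead a multiplier
that depends on the axion field itself.

Let $h(t)$ equal $1$ for $|t|\le T$, vanish for $|t|\ge2T$, and be
linear in between. Put $H(t)=\int_0^th$. Then $|H|\le2T$, the Lipschitz
constant of $H$ is $1$, and $1-h(t)\le t^2/T^2$. Let $\phi_j$ be the mean
of $\phi$ over the $j$th slab, and set
\[
\psi=\sum_{j=1,2}u_j(z)\,h(\phi-\phi_j).
\]
This function is bounded, compactly supported and in $H^1$, so we may
multiply (\ref{gauss}) by it and integrate:
\begin{equation}
\int dz\,\langle\rho\psi\rangle=\int dz\,\big\langle-{\bf E}\cdot\nabla\psi
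+m^2A_0\psi+g\psi\,{\bf B}\cdot\nabla\phi\big\rangle .
\label{tested}
\end{equation}
We estimate the four terms in turn.

The product $\rho u_j$ vanishes outside the $j$th slab and lies between
$0$ and $Cnd$ inside it. The Poincar\'e inequality on that slab gives
$\int dz\langle(\phi-\phi_j)^2\rangle\le C{\cal E}$. Hence
\[
\int dz\,\langle\rho\psi\rangle\ge\int\rho u\,dz-\frac{Cnd\,{\cal E}}{T^2}.
\]
Next, $|\nabla\psi|\le|u'|+E_cd\,|\nabla\phi|/2T$, and $|u'|=E_c$ on a set
of length $2d$ and zero elsewhere. Therefore
\[
-\int dz\,\langle{\bf E}\cdot\nabla\psi\rangle\le
\frac12\int dz\,\langle{\bf E}^2\rangle+E_c^2d+\frac{E_cd\,{\cal E}}{2T}.
\]
The mass term obeys $m^2A_0\psi\le m^2(A_0^2+u^2)/2$. In the last term we
write $h\nabla\phi=\nabla H$, integrate by parts using
$\nabla\cdot{\bf B}=0$, and apply (\ref{key}):
\[
g\int dz\,\langle\psi\,{\bf B}\cdot\nabla\phi\rangle
=-\sum_j\int dz\,u_j'\,\big\langle H(\phi-\phi_j)(b+g\beta)\big\rangle
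\le4|b|E_cTd+\int\omega\,dz .
\]

The sum $\langle{\bf E}^2+m^2A_0^2\rangle/2+\omega$ does not exceed the
integrand of (\ref{energy}). Inserting these estimates and (\ref{tents})
in (\ref{tested}), we get
\[
{\cal E}\ge I-Cn-Cd\Big(1+T+\frac{\cal E}{T}+\frac{n\,{\cal E}}{T^2}\Big).
\]
With ${\cal E}\le Cn^{3/2}$ and $T\propto n^{5/6}$, the bracket is at
most $Cn^{5/6}$.

Combining this with (\ref{upper}), we arrive at our main result. For
$m>0$, any $\mu\ge0$ and any $\bar B$, as $q\to\infty$,
\begin{equation}
V(L)=qE_c\Big(d-\frac{d^3}{3\ell^2}\Big)+O\big(q^{5/6}d+q\ln q\big),\qquad
d=\min(L,\ell),\qquad \ell=\frac2m\sqrt{\frac{q}{SE_c}},
\label{large}
\end{equation}
uniformly in $L\ge w$.

For the model of \cite{GS}, $E_c=\sqrt{m^2+1/R_1^2}\,/g$. The potential
is linear, with slope $qE_c$, in the range $\ln q\ll L\ll\ell$ (in units
of the fixed scales). For $L\ge\ell$ it saturates at
$(4/3m)\,q^{3/2}\sqrt{E_c/S}$. The linearized answer (\ref{gs}) has
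instead a range $1/M$ that is independent of the charge, and a plateau
proportional to $q^2$. The magnetic field, which sets $M$, does not
appear in the leading term of (\ref{large}).

\subsection{Massless photon case}\label{sec:massless}

We now set $m=0$. We allow any smooth $U\ge0$ with $U(0)=0$ and bounded
second derivative, and any smooth profile $\eta$, which need not be
uniform on the torus. For functions $\chi$ on the torus define
\[
F[\chi]=\frac{(n-b\langle\chi\rangle)^2}{2\big(1+g^2\langle\tilde\chi^2\rangle\big)}
+\Big\langle\frac12(\nabla_\perp\chi)^2+U(\chi)\Big\rangle .
\]
The first term is analogous to the homogeneous energy density of
\cite{OO}. The functional is continuous on $H^1(T^2)$, so its infimum may
be taken over smooth $\chi$.

Between the charges, (\ref{flux}) reads
$n-b\langle\phi\rangle=\langle E_z\rangle+g\langle\tilde\phi\beta\rangle$.
The Cauchy-Schwarz inequality gives
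\[
(n-b\langle\phi\rangle)^2\le\big(1+g^2\langle\tilde\phi^2\rangle\big)
\big(\langle E_z\rangle^2+\langle\beta^2\rangle\big).
\]
The integrand of (\ref{energy}) is therefore at least $\inf F$ on an
interval of length $L-O(1)$.

Conversely, fix a smooth $\chi$ and put
$e=(n-b\langle\chi\rangle)/(1+g^2\langle\tilde\chi^2\rangle)$. Choose a
transverse field ${\bf a}$ on the torus whose curl is $ge\tilde\chi$,
which is possible because $\tilde\chi$ has zero mean. Let $\theta(z)$ be
a smooth cutoff that equals $1$ between the charges and falls to zero
over a fixed distance outside them. Take $\phi=\theta\chi$,
${\bf A}=\theta{\bf a}$ and
\[
E_z=\int_{-\infty}^z\langle\rho\rangle-g\langle\phi B_z\rangle,\qquad
{\bf E}_\perp=\nabla_\perp\Delta_\perp^{-1}\tilde r,\qquad
r=\rho-g\,{\bf B}\cdot\nabla\phi .
\]
This satisfies (\ref{gauss}). Between the charges $r=0$ and $E_z=e$, and
the energy density is exactly $F[\chi]$. The two ends contribute a
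constant independent of $L$. Hence the string tension exists and is
\begin{equation}
\sigma\equiv\lim_{L\to\infty}\frac{V(L)}{L}=S\,\inf_\chi F[\chi].
\label{tau}
\end{equation}
Restricting to constant $\chi$ gives
\[
\sigma_{\rm Sch}=S\min_c\Big[\frac12(n-bc)^2+U(c)\Big].
\]
For a cosine potential this is the classical tension of the bosonized
massive Schwinger model \cite{CJS}. We now determine when
$\sigma=\sigma_{\rm Sch}$.

Consider first $U=\mu^2\phi^2/2$ with $\mu>0$, and put
$\epsilon=1+b^2/\mu^2$. Here $g^2E_c^2=k^2+\mu^2$. For $|e|\le E_c$ we
use $Y^2/2X\ge eY-e^2X/2$ and
$\langle(\nabla_\perp\chi)^2\rangle\ge k^2\langle\tilde\chi^2\rangle$ to
find
\[
F\ge en-\frac{e^2}{2}-eb\langle\chi\rangle+\frac{\mu^2}{2}\langle\chi\rangle^2
+\frac{g^2}{2}(E_c^2-e^2)\langle\tilde\chi^2\rangle
\ge en-\frac{\epsilon e^2}{2}.
\]
Choose $e=\min(n/\epsilon,E_c)$. Every step is then an equality for
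$\chi=be/\mu^2+t\cos kx_1$, where $x_1$ runs along the larger circle and
$g^2e\,t^2/2=n-\epsilon e$. Therefore
\begin{equation}
\sigma=\begin{cases}
q^2/(2\epsilon S), & q\le q_c,\\[2pt]
E_c\,(q-q_c/2), & q\ge q_c,
\end{cases}
\qquad q_c=\epsilon SE_c .
\label{tension}
\end{equation}
The Schwinger tension is exact if and only if $q\le q_c$. Above $q_c$ the
minimizer breaks the translation symmetry of the torus.

For $b=0$ the same formula holds with $\epsilon=1$, also when $\mu=0$.
This shows that the range $q\le SE_c$ in (\ref{small}) cannot be enlarged
in general. For $\mu=0$ and $b\ne0$, the choice $\chi=n/b$ gives
$\sigma=0$.

Consider finally any potential with $U''\ge-\mu^2$. Write
$c=\langle\chi\rangle$, $v=\langle\tilde\chi^2\rangle$ and
$\tau=\sigma_{\rm Sch}/S$. Taylor's theorem gives
$\langle U(\chi)\rangle\ge U(c)-\mu^2v/2$. Since $U\ge0$,
\[
F\ge\frac{\frac12(n-bc)^2+U(c)}{1+g^2v}+\frac{k^2-\mu^2}{2}\,v
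\ge\tau+\frac v2\big(k^2-\mu^2-2g^2\tau\big).
\]
Thus $\sigma=\sigma_{\rm Sch}$ whenever $k^2\ge\mu^2+2g^2\tau$. For
$U=\mu^2f^2[1-\cos(\phi/f)]$ and $b\ne0$, the choice $c=n/b$ shows that
$\tau\le2\mu^2f^2$. We conclude that
\begin{equation}
\sigma=\sigma_{\rm Sch}\quad\text{for every }q,\qquad\text{if}\quad
R_1\le\frac{1}{\mu\sqrt{1+4g^2f^2}} .
\label{cos}
\end{equation}

\section{Final Remarks}

We have decided the question of confinement for the compactified theory
(\ref{lag}) at the nonlinear classical level. For a quadratic axion
potential, the string tension is nonzero if and only if $m=0$ and either
$\mu>0$ or $\bar B=0$. The usual massive axion model therefore confines
after compactification, while the alternative model of \cite{ABR}, in the
form studied in \cite{GS}, does not. The tension needs no cutoff. It
obeys $\sigma\le q^2/2S$, and so it vanishes when the torus is
decompactified at fixed charge.

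A linear potential does exist in the alternative model, but its origin is
different from the one proposed in \cite{GS}. It appears for large
charges, where the nonzero Kaluza-Klein modes carry the flux through
their nonlinear coupling. Its slope is proportional to $q$ rather than
$q^2$, and it ends at the distance $\ell$, where the photon mass has
absorbed all of the flux.

Our results concern classical ground-state energies. They do not include
loop corrections or describe how fast the ground state is reached. As in
\cite{GS}, only the longitudinal mode of the vector boson of \cite{ABR}
is retained. Equations (\ref{small}) and (\ref{large}) assume charges
spread uniformly over the torus. For $m>0$ they show that the reduction
to the Schwinger-type model holds for $q\le SE_c$ and fails at large $q$,
but we have not located the exact threshold in that case.

\end{document}
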